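\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\um}{\underline{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
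\newcommand{\one}{\mathbf{1}}

\title{Supremum Norm Posterior Contraction and Credible Sets\\
for Multivariate Regression under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known results on $L_\infty$-posterior contraction in nonparametric regression require the covariates to be spread regularly. We remove this requirement. For every configuration of $n$ points in $[0,1]^d$ and every anisotropic H\"older smoothness, we construct a conjugate Gaussian spline prior under which the posterior of the regression function, and of each of its mixed partial derivatives, contracts in $L_\infty$ at the minimax rate of that configuration. No logarithm is lost, the constants are free of the design, and the error variance is unknown. The inflated credible bands have frequentist coverage and optimal width. A second Gaussian prior gives rates that vary with the local amount of data. A spike-and-slab prior adapts, again for every design, to the level of smoothness when the ratios between the directional smoothness indices are given. We show that for some designs no procedure can also adapt to these ratios. The main tool is a multiresolution system of smooth splines that behaves like an orthonormal wavelet basis for an arbitrary empirical measure.
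\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with covariates $X_i\in[0,1]^d$, and that a posterior is computed under the working model of independent $\mathrm N(0,\sigma^2)$ errors with unknown $\sigma$. We ask whether a posterior can recover $f$ and its mixed partial derivatives $D^\br f$ at the best possible rate in the supremum norm when nothing is assumed about $X_1,\dots,X_n$.

Yoo and Ghosal \cite{YG} put a Gaussian prior on the coefficients of a tensor-product B-spline series. For a true function of integer smoothness $\ba=(\alpha_1,\dots,\alpha_d)$ with harmonic mean $\alpha^*$, their Theorem 4.4 gives the $L_\infty$-contraction rate
\begin{equation}\label{eq:YG}
(\log n/n)^{\alpha^*(1-\sum_k r_k/\alpha_k)/(2\alpha^*+d)}
\end{equation}
for $D^\br f$, and their Theorem 5.3 gives coverage of inflated credible bands. They need the empirical distribution of the covariates to be very close to a distribution with a positive continuous density. For random covariates they verify this when $\alpha^*>d/2$.

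Other $L_\infty$-contraction results for white noise and density models are due to Gin\'e and Nickl \cite{GN}, Castillo \cite{Cas} and Hoffmann et al.\ \cite{HRS}. In regression, Yang et al.\ \cite{YBP} treated Gaussian process priors. Yoo et al.\ \cite{YRR} obtained anisotropic adaptation with a wavelet spike-and-slab prior, for nearly uniform designs and $\alpha^*>d/2$. Yoo and van der Vaart \cite{YV} selected the dimension of a series prior by Lepski's method, assuming that all eigenvalues of the Gram matrix have the same order. Ro\v ckov\'a and Rousseau \cite{RR} proved spatial adaptation in one dimension under regularity conditions on the design.

Inhomogeneous designs have received more attention in the frequentist literature. Kerkyacharian and Picard \cite{KP} used warped wavelets, and Ga\"iffas \cite{Gai} found spatially varying uniform rates for univariate design densities with zeros. Schmidt-Hieber and Zamolodtchikov \cite{SZ} showed that Lipschitz least squares attains such rates under a doubling condition.

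There is a specifically Bayesian obstacle to dropping all conditions. A frequentist can thin or reweight the data where they are dense. The likelihood gives every observation the same weight, so a heavy cluster of covariates can pull the fit away from the truth in a sparser region nearby. For this reason the posterior of \cite{YG} can be inconsistent for every choice of the number of knots, although consistent estimators exist (Proposition \ref{prop:fail}).

In this paper we attach to each design an explicit number $\epsilon_n$, computed from cell counts. A standard argument shows that no procedure estimates $D^\br f$ faster than $\epsilon_n^{1-\sum_k r_k/\alpha_k}$. Our main result, Theorem \ref{th:main}, is that a conjugate Gaussian posterior attains this rate for every design, every $\ba\in(0,\infty)^d$ and every $\br$ with $\sum_kr_k/\alpha_k<1$. For the designs of \cite{YG} the rate is \eqref{eq:YG}. Theorem \ref{th:local} gives spatially varying rates and Theorem \ref{th:band} gives credible bands. It is natural to hope for one prior that is optimal for all $\ba$ under every design. This is impossible (Proposition \ref{prop:noadapt}), but it can be achieved along any segment $\{t\ba:1\le t\le\bar t\}$, and so for isotropic classes (Theorem \ref{th:adapt}). All our priors are proper, use the ordinary likelihood, and depend on the covariates but not on the responses. We have not tried to make the constants practical, and we do not know whether a prior chosen without reference to the design can do as well.

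The priors rest on Theorem \ref{th:frame}. Alpert's multiwavelets \cite{Alp} and the samplets of Harbrecht and Multerer \cite{HM} are built by local orthogonalization against polynomials, and we borrow that idea. Those systems are not smooth; smooth Alpert frames have been constructed for doubling measures \cite{SAF}. We need smooth functions whose derivatives obey bounds that are uniform over all empirical measures. This is related to linear Whitney extension from arbitrary sets, as in Fefferman \cite{Fef}, although no result of that theory is used. Local posteriors were also combined with spatial weights by Szab\'o et al.\ \cite{SHV}. In our construction the combination is itself an exact posterior.

Section \ref{sec:prelim} fixes notation and defines $\epsilon_n$, and Section \ref{sec:prior} constructs the priors. Contraction rates are stated in Section \ref{sec:rates} and credible sets are treated in Section \ref{sec:cred}. Section \ref{sec:proofs} proves the statistical results. The Appendix proves Theorem \ref{th:frame}.

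\section{Assumptions and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm. For $u,v\in\R^n$ put $\ip uv_n=\sum_iu_iv_i$ and $\|u\|_n^2=\ip uu_n$, without normalization. In these expressions a function stands for its vector of values at $X_1,\dots,X_n$.

\begin{definition}
For $\ba\in(0,\infty)^d$ let $l_k=\lceil\alpha_k\rceil-1$. The ball $\cH^\ba(R)$ consists of the continuous $f$ on $[0,1]^d$ with $\|f\|_\infty\le R$ such that, for each $k$, the derivative $\partial_k^{l_k}f$ exists and
$|\partial_k^{l_k}f(x)-\partial_k^{l_k}f(y)|\le R|x_k-y_k|^{\alpha_k-l_k}$
whenever $x$ and $y$ differ only in coordinate $k$.
\end{definition}

For integer $\ba$ this ball contains the one used in \cite{YG}. Fix $\ba$ and $\bar t\ge1$. Put $\rho=\rho(\br)=\sum_kr_k/\alpha_k$, and call $\br\in\mathbb N_0^d$ \emph{admissible} if $\rho(\br)<1$. Only admissible $\br$ are considered below. The corresponding derivatives exist by Lemma \ref{lem:approx}.

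\begin{assumption}\label{as}
The points $X_1,\dots,X_n\in[0,1]^d$, $n\ge4$, are deterministic and arbitrary, with repetitions allowed. Under $P_0$, model \eqref{eq:model} holds with $f=f_0$ and with i.i.d.\ errors of mean $0$ and variance $\sigma_0^2>0$ that satisfy $\E_0e^{s\varepsilon_1}\le e^{\kappa\sigma_0^2s^2/2}$ for all $s\in\R$, where $\kappa\ge1$.
\end{assumption}

Random covariates independent of the errors are covered by conditioning. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $d,\ba,\bar t,R,\sigma_0,\kappa$ and fixed hyperparameters. They never depend on $n$, the design, or the level $\tau$ below.

For $\epsilon\in(0,1]$, let $\cU_\ba(\epsilon)$ be the partition of $[0,1]^d$ into congruent boxes, called cells, whose $k$th side is the largest power of $1/2$ not exceeding $\epsilon^{1/\alpha_k}$. Cells are half open, except at the upper boundary of the cube. These partitions are nested. Let $n_U$ be the number of $i$ with $X_i\in U$.

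\begin{definition}\label{def:rate}
For $\tau\in[1/n,1/4]$, the \emph{rate of the design} at level $\tau$ is
\[
\epsilon_n(\ba,\tau)=\min\Big\{\epsilon\in(0,1]:\ \sum_{U\in\cU_\ba(\epsilon)}e^{-n_U\epsilon^2}\le\tau\Big\}.
\]
\end{definition}

The sum is nonincreasing and right continuous in $\epsilon$ and equals $e^{-n}$ at $\epsilon=1$. Hence the minimum exists, and it is at least $n^{-1/2}$. Multiplying $\epsilon$ by $\sqrt2$ turns the sum into at most its square, so $\epsilon_n(\ba,K/n)\asymp\epsilon_n(\ba,1/n)$ for fixed $K\geq1$.

\begin{remark}\label{rem:ex}
Let $\bar\epsilon_n=(\log n/n)^{\alpha^*/(2\alpha^*+d)}$. Jensen's inequality gives $\epsilon_n(\ba,\tau)\gtrsim\bar\epsilon_n$ for every design. Conversely, $\epsilon_n(\ba,1/n)\le K\bar\epsilon_n$ if $n_U\gtrsim n\operatorname{vol}(U)$ on $\cU_\ba(K\bar\epsilon_n)$ and $K$ is a large constant. This holds under condition (2.2) of \cite{YG}. By Chernoff's bound it also holds with probability tending to one, for every $\ba$, for a sample from any density bounded away from zero. Other designs give other rates. For $d=1$ and $X_i=(i/n)^{1/(1+b)}$ with $b>0$, the $k$th cell of length $h$ contains about $nh^{1+b}k^b$ points, and
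$\epsilon_n(\alpha,\tau)\asymp\{\log(1/\tau)/n\}^{\alpha/(2\alpha+1+b)}$.
\end{remark}

We next introduce B-splines. Let $q=\lceil\bar t\max_k\alpha_k\rceil+2$, and let $\cP$ be the space of polynomials of degree less than $q$ in each variable, of dimension $p=q^d$. Let $\Lambda=2^L$, where the integer $L$ is chosen in Theorem \ref{th:frame}, and put $\delta_j=\Lambda^{-j}$. Denote by $w_Q$, $Q\in\cQ_j$, the restrictions to $[0,1]^d$ of those tensor-product cardinal B-splines of order $q$ on the grid of $\cU_\ba(\delta_j)$ that are not identically zero there. Let $I_Q\subset[0,1]^d$ be the support of $w_Q$, and put $|f|_Q=\sup_{I_Q}|f|$.

At each level the $w_Q$ are nonnegative and sum to one, and a point lies in at most $(q+1)^d$ of the boxes $I_Q$. Knot refinement \cite{dB} gives
\begin{equation}\label{eq:refine}
w_Q=\sum_{Q'\in\cQ_{j+1}}c_{QQ'}w_{Q'},\qquad c_{QQ'}\ge0,\qquad\sum_{Q\in\cQ_j}c_{QQ'}=1.
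\end{equation}
We call $Q'$ a \emph{child} of $Q$ if $c_{QQ'}>0$. In that case $I_{Q'}\subset I_Q$. For given $\Lambda$ only finitely many refinement masks occur, so the nonzero $c_{QQ'}$ are bounded away from zero.

Fix $\eta>0$ with $\eta\max_k\alpha_k\le1$ and $2\eta\le1-\rho(\br)$ for all admissible $\br$. Put $\Delta(x,y)=\max_k|x_k-y_k|^{\alpha_k}$, and measure smoothness at level $j$ by
\[
\|g\|_{(j)}=\max_{\br}\ \delta_j^{\rho(\br)}\Big\{\|D^\br g\|_\infty+\delta_j^\eta\sup_{x\ne y}\frac{|D^\br g(x)-D^\br g(y)|}{\Delta(x,y)^\eta}\Big\}.
\]
By scaling, with a constant $C$ that does not depend on $\Lambda$,
\begin{equation}\label{eq:scale}
\|w_QP\|_{(j)}\le C|P|_Q\quad(Q\in\cQ_j,\ P\in\cP),\qquad
\|g\|_{(j)}\le\Lambda^{1-\eta}\|g\|_{(j+1)}.
\end{equation}

Finally, for a cell $U$ let $b_U$ be the tensor-product cardinal B-spline of order $q$ rescaled so that its support is the closure of $U$. Then $0\le b_U\le1$. For $U\in\cU_\ba(\epsilon)$ and a small constant $c$,
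\begin{equation}\label{eq:bump}
\|D^\br b_U\|_\infty\asymp\epsilon^{-\rho},\qquad
c\,\epsilon\sum_Uz_Ub_U\in\cH^\ba(R)\quad\text{whenever }\max_U|z_U|\le1.
\end{equation}

\section{Prior and posterior conjugacy}\label{sec:prior}

A \emph{system} is a finite, possibly empty, family of \emph{pieces} $(\psi_e,\nu_e)$, each consisting of a function $\psi_e$ on $[0,1]^d$ and a \emph{mass} $\nu_e>0$. Its \emph{normalized functions} are $\varphi_e=\psi_e/\sqrt{\nu_e}$, and its \emph{operator} is
\[
Su=\sum_e\ip u{\varphi_e}_n\varphi_e .
\]
The operator maps vectors to functions. Evaluated at the design points, it is a symmetric nonnegative definite matrix. The simplest example is a histogram, where $\psi_e$ is the indicator of a bin and $\nu_e$ is its count.

For a constant $c_0\in(0,1)$ and $Q\in\cQ_j$ define
\[
m_Q=\min\{n_U:U\in\cU_\ba(c_0\delta_j),\ U\subset I_Q\},\qquad
\um_j=\min_{Q\in\cQ_j}m_Q,\qquad \bar n_Q=\sum_iw_Q(X_i).
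\]

\begin{theorem}[Splines adapted to a design]\label{th:frame}
There are $L$ and $c_0$, depending only on $d,\ba,q$, such that the following holds for every design. To each $Q\in\cQ_j$, $j\ge0$, with $m_Q\ge1$ one can attach two systems $\cV_Q$ and $\cW_Q$ of tensor-product splines of class $C^{q-2}$ that vanish outside $I_Q$. With $S_Q$ and $S_Q^W$ denoting their operators, they have these properties.
\begin{enumerate}
\item[(i)] $\ip u{S_Qu}_n\le\ip u{w_Qu}_n$ for all $u\in\R^n$.
\item[(ii)] In both systems $\|\sum_ez_e\psi_e\|_{(j)}\lesssim\max_e|z_e|$ and $\sum_e\nu_e\lesssim\bar n_Q$. All masses in $\cV_Q$ are at least $m_Q$.
\item[(iii)] If $f\in\cH^{t\ba}(R)$ and $1\le t\le\bar t$, then $\|D^\br(S_Qf-w_Qf)\|_\infty\lesssim\delta_j^{t-\rho}$, and $|\ip f{\psi_e}_n|\lesssim\nu_e\delta_j^t$ for each piece of $\cW_Q$.
\item[(iv)] If $\um_{j+1}\ge1$, then all masses in $\cW_Q$ are $\gtrsim\um_{j+1}$, and
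\[
\sum_{Q'\in\cQ_{j+1}}S_{Q'}u=\sum_{Q\in\cQ_j}(S_Qu+S_Q^Wu)\quad\text{on }[0,1]^d,\qquad u\in\R^n.
\]
\end{enumerate}
\end{theorem}

These functions are neither orthogonal nor linearly independent on the design. The inequality in (i) is nevertheless enough to make the posterior diagonal. Let $\varphi_1,\dots,\varphi_N$ be functions such that the matrix $\Phi=(\varphi_e(X_i))_{i,e}$ satisfies
\begin{equation}\label{eq:bessel}
\Phi\Phi^T\le I_n,\quad\text{equivalently}\quad\Phi^T\Phi\le I_N.
\end{equation}
Write $f=\sum_e\theta_e\varphi_e$. Given a law $\Pi_0$ for $(\theta,\sigma)$, define the prior by
\begin{equation}\label{eq:tilt}
d\Pi(\theta,\sigma)\propto\exp\Big\{-\frac{|\theta|^2-|\Phi\theta|^2}{2\sigma^2}\Big\}\,d\Pi_0(\theta,\sigma).
\end{equation}
The exponent is nonpositive by \eqref{eq:bessel}, so $\Pi$ is proper. Multiplying by the likelihood gives, with $Z=\Phi^TY$,
\begin{equation}\label{eq:post}
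d\Pi(\theta,\sigma\mid Y)\propto\sigma^{-n}\exp\Big\{-\frac{|Y|^2-|Z|^2+|Z-\theta|^2}{2\sigma^2}\Big\}\,d\Pi_0(\theta,\sigma).
\end{equation}

Under $\Pi_0$ we take $\sigma^2\sim\mathrm{IG}(\beta_1/2,\beta_2/2)$ with $\beta_1,\beta_2>0$, and given $\sigma$ we take the $\theta_e$ i.i.d.\ from one of two laws. Put $a=n/(n+1)$.

In the \emph{Gaussian case} the law is $\mathrm N(0,n\sigma^2)$. Then \eqref{eq:tilt} is the conjugate prior $\theta\mid\sigma\sim\mathrm N(0,\sigma^2\Omega)$ with $\Omega^{-1}=(1+1/n)I_N-\Phi^T\Phi$, and
\begin{equation}\label{eq:gpost}
\theta\mid(Y,\sigma)\sim\mathrm N(aZ,a\sigma^2I_N).
\end{equation}
Here we also allow the empirical Bayes posterior, in which $\sigma^2$ is replaced by its marginal maximum likelihood estimate $\widehat\sigma^2=(|Y|^2-a|Z|^2)/n$. Every statement about a Gaussian prior covers both treatments of $\sigma$.

In the \emph{spike-and-slab case} $\theta_e$ is $\mathrm N(0,n\sigma^2)$ with probability $n^{-\lambda}$ and zero otherwise, for a fixed $\lambda\ge48\kappa+3$. Given $(Y,\sigma)$ the $\theta_e$ are then independent. The posterior odds of $\theta_e\ne0$ are
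\begin{equation}\label{eq:odds}
\frac{n^{-\lambda}}{1-n^{-\lambda}}\,(1+n)^{-1/2}\exp\Big(\frac{aZ_e^2}{2\sigma^2}\Big),
\end{equation}
and a nonzero $\theta_e$ has posterior law $\mathrm N(aZ_e,a\sigma^2)$.

It remains to choose the functions. We make three choices.

\medskip\noindent\emph{The Gaussian prior $\Pi_\tau$.}
Let $\epsilon=\epsilon_n(\ba,\tau)$, and let $j\geq0$ be the largest integer with $c_0\delta_j\ge\epsilon$. Since $\cU_\ba(c_0\delta_j)$ is coarser than $\cU_\ba(\epsilon)$,
\begin{equation}\label{eq:level}
\delta_j\asymp\epsilon,\qquad\sum_{U\in\cU_\ba(c_0\delta_j)}e^{-n_U\epsilon^2}\le\tau,\qquad\um_j\epsilon^2\ge1.
\end{equation}
Take the normalized functions of $\cV_Q$, $Q\in\cQ_j$, and put $S=\sum_{Q\in\cQ_j}S_Q$. If $\epsilon>c_0$, take none and put $S=0$.

We add a second group of functions, whose only purpose is to prevent the credible bands from being too narrow. For $U\in\cU_\ba(\epsilon/2)$ let $\nu_U=\max\{n_U,4\epsilon^{-2}\log(1/\tau)\}$. The numbers $e^{-\nu_U\epsilon^2/4}$ are at most $\tau$, and their sum is at least $\tau$ by the minimality of $\epsilon$. So there is a family $\cB$ of these cells with
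\begin{equation}\label{eq:B}
\tau\le\sum_{U\in\cB}e^{-\nu_U\epsilon^2/4}\le2\tau.
\end{equation}
Add $\varphi_U=(b_U-Sb_U)/\sqrt{\nu_U}$ for $U\in\cB$. Let $B$ be the operator of the system $(b_U,\nu_U)_{U\in\cB}$. As matrices, $S\le I$ by (i), and $B\le I$ because the $b_U$ are orthogonal with $\|b_U\|_n^2\le\nu_U$. Therefore
$\Phi\Phi^T=S+(I-S)B(I-S)\le S+(I-S)^2\le I$.

\medskip\noindent\emph{The Gaussian prior $\Pi_{\rm loc}$.}
Call $Q\in\cQ_j$ \emph{full} if $m_Q(c_0\delta_j)^2\ge\log n$. If some $Q\in\cQ_0$ is not full, take no functions, so that $f=0$. Otherwise start from $1=\sum_{Q\in\cQ_0}w_Q$ and, for as long as possible, expand by \eqref{eq:refine} any $w_Q$ all of whose children are full. This ends with
\[
1=\sum_{Q\in\cL}a_Qw_Q,\qquad0<a_Q\le1,
\]
where each $Q\in\cL$ is full and has a child that is not. Take the functions $\sqrt{a_Q}\,\varphi_e$ for $e$ in $\cV_Q$ and $Q\in\cL$. Property (i) gives \eqref{eq:bessel}.

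\medskip\noindent\emph{The spike-and-slab prior $\Pi_{\rm ad}$.}
Let $J$ be the largest level with $\um_J\ge\log n$. Take the normalized functions of $\cV_Q$ for $Q\in\cQ_0$, and of $\cW_Q$ for $Q\in\cQ_j$, $0\le j<J$. If there is no such $J$, take none. By (iv), $\Phi\Phi^T=\sum_{Q\in\cQ_J}S_Q$, so (i) again gives \eqref{eq:bessel}.

\section{Posterior contraction rates}\label{sec:rates}

We first record the benchmark. Its proof is the classical argument with independent signs, as in Korostelev \cite{Kor}. It applies to every posterior, because a posterior draw is a randomized estimator.

\begin{proposition}\label{prop:lower}
Suppose that the errors are Gaussian. For every design, every $\tau\in[1/n,1/4]$ and every possibly randomized estimator $\widehat g$,
\[
\sup_{f_0\in\cH^\ba(R)}P_0\big(\|\widehat g-D^\br f_0\|_\infty\ge c\,\epsilon_n(\ba,\tau)^{1-\rho(\br)}\big)\ge\tau/5.
\]
\end{proposition}

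\begin{theorem}[$L_\infty$-contraction]\label{th:main}
Let $\ba\in(0,\infty)^d$. For every design, every $\tau\in[1/n,1/4]$, every admissible $\br$ and every $M\ge1$,
\[
\sup_{f_0\in\cH^\ba(R)}\E_0\Pi_\tau\big(\|D^\br f-D^\br f_0\|_\infty>CM\epsilon_n(\ba,\tau)^{1-\rho(\br)}\bigm|Y\big)\le C\tau^{M^2}+C/n.
\]
\end{theorem}

Take $\tau=1/4$ and $M=M_n\to\infty$. The theorem then says that the posterior contracts at the minimax rate along any sequence of designs, with one prior serving all derivatives. For the regular designs of Remark \ref{rem:ex} we may take $\tau=1/n$ and $M=1$. This gives \eqref{eq:YG} with a constant in place of $M_n$, for noninteger smoothness as well, and without the condition $\alpha^*>d/2$.

The global rate is decided by the sparsest part of the design. To describe the gain elsewhere, put $K=\Lambda q^{\max_k\alpha_k}/c_0$, $\Delta(x,U)=\inf_{y\in U}\Delta(x,y)$, and
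\[
\epsilon_n(x)=\sup\big\{\epsilon\in(0,1]:\ n_U\epsilon^2<\log n\ \text{ for some }U\in\cU_\ba(\epsilon)\text{ with }\Delta(x,U)\le K\epsilon\big\}.
\]

\begin{theorem}[Spatially varying contraction]\label{th:local}
For every design and every admissible $\br$,
\[
\sup_{f_0\in\cH^\ba(R)}\E_0\Pi_{\rm loc}\Big(\sup_{x\in[0,1]^d}\frac{|D^\br f(x)-D^\br f_0(x)|}{\epsilon_n(x)^{1-\rho(\br)}}>C\Bigm|Y\Big)\le C/n.
\]
\end{theorem}

We always have $n^{-1/2}\le\epsilon_n(x)\le\epsilon_n(\ba,1/n)$. In the last example of Remark \ref{rem:ex},
\[
\epsilon_n(x)\asymp\Big\{\frac{\log n}{n\max(x,h_n)^b}\Big\}^{\alpha/(2\alpha+1)},\qquad h_n=(\log n/n)^{1/(2\alpha+1+b)},
\]
which is the rate found for point estimators in \cite{Gai,SZ}. We do not claim that $\epsilon_n(x)$ is the pointwise minimax rate for every design. It can be larger near a gap.

\begin{theorem}[Adaptive $L_\infty$-contraction]\label{th:adapt}
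For every design and every admissible $\br$,
\[
\sup_{1\le t\le\bar t}\ \sup_{f_0\in\cH^{t\ba}(R)}\E_0\Pi_{\rm ad}\big(\|D^\br f-D^\br f_0\|_\infty>C\epsilon_n(t\ba,1/n)^{1-\rho(\br)/t}\bigm|Y\big)\le C/n.
\]
\end{theorem}

By Proposition \ref{prop:lower} and the remark after Definition \ref{def:rate}, no procedure achieves a smaller order with exceptional probability $O(1/n)$, even if $t$ is known. For $\br=0$ the theorem covers any compact range of isotropic smoothness in $(0,\infty)$. For derivatives it covers those $\br$ that are admissible for the roughest class in the range.

The next two results explain the form of our theorems. The first shows that the ratios between the $\alpha_k$ cannot be left unknown in Theorem \ref{th:adapt}.

\begin{proposition}\label{prop:noadapt}
Let $d=2$, $\ba=(1,2)$ and $\ba'=(2,1)$. There are designs with $n\to\infty$ for which $\epsilon_n(\ba,1/n)$ and $\epsilon_n(\ba',1/n)$ are both $O(n^{-1/4})$, while every possibly randomized estimator satisfies
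\[
\sup_{f_0\in\cH^\ba(R)\cup\cH^{\ba'}(R)}P_0(\|\widehat f-f_0\|_\infty\ge cn^{-1/8})\ge1/2.
\]
\end{proposition}

The second shows that the prior of \cite{YG} has to be changed. In one dimension that prior uses $J$ B-splines of fixed order on quasi-uniform simple knots. Their coefficient vector is $\mathrm N(\mu,\sigma^2\Omega)$, with $\|\mu\|_\infty$ bounded and $c_1I\le\Omega\le c_2I$.

\begin{proposition}\label{prop:fail}
Let $d=1$ and $f_0(x)=|x-1/2|$, and let the errors be Gaussian with known variance. There are designs with $\epsilon_n(1,1/4)\to0$ for which the posterior of \cite{YG}, with splines of any fixed order at least $3$, is inconsistent in $L_\infty$ for every choice of $J=J_n$.
\end{proposition}

\section{Credible sets for $f$ and its mixed partial derivatives}\label{sec:cred}

Under $\Pi_\tau$ the posterior is centered at $\widehat f=a\sum_eZ_e\varphi_e$. Let $R_{n,\br}$ be the $(1-\tau/3)$-quantile of the posterior distribution of $\|D^\br f-D^\br\widehat f\|_\infty$. Following \cite{YG}, we inflate the credible ball by a factor $s$ and consider
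\[
\mathcal C_{n,\br}(s)=\{g:\|g-D^\br\widehat f\|_\infty\le sR_{n,\br}\}.
\]

\begin{theorem}[$L_\infty$-credible bands]\label{th:band}
There is a constant $\epsilon_0>0$ such that the following holds for every design and every $\tau\in[1/n,1/4]$ with $\epsilon_n(\ba,\tau)\le\epsilon_0$, uniformly in $f_0\in\cH^\ba(R)$. With $P_0$-probability at least $1-C/n$,
\[
R_{n,\br}\asymp\epsilon_n(\ba,\tau)^{1-\rho(\br)}.
\]
Moreover, $P_0\big(D^\br f_0\in\mathcal C_{n,\br}(CM)\big)\ge1-C\tau^{M^2}-C/n$ for every $M\ge1$.
\end{theorem}

At a fixed credibility level, any inflation factor tending to infinity thus gives coverage tending to one. With $\tau=1/n$ a constant factor suffices, also for non-Gaussian errors. By Proposition \ref{prop:lower}, no band with noncoverage below $\tau/5$ throughout $\cH^\ba(R)$ can have a guaranteed width of smaller order than $R_{n,\br}$.

\section{Proofs}\label{sec:proofs}

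We begin with two lemmas. In the first, the empirical Bayes posterior of $\sigma$ is understood as the point mass at $\widehat\sigma$.

\begin{lemma}\label{lem:sigma}
Let $\|f_0\|_\infty\le R$. For each prior of Section \ref{sec:prior} there is an event of $P_0$-probability at least $1-C/n$ on which $\Pi(\sigma>C\mid Y)\le Ce^{-cn}$. If $\operatorname{tr}(\Phi\Phi^T)\le n/4$, then also $\Pi(\sigma^2<\sigma_0^2/8\mid Y)\le Ce^{-cn}$ on this event.
\end{lemma}

\begin{proof}
Condition on the set $F$ of nonzero coefficients and integrate $\theta$ out of \eqref{eq:post}. Then $\sigma^2$ is distributed as $(\beta_2+V)/\chi^2_{n+\beta_1}$, where $V=|Y|^2-a\sum_{e\in F}Z_e^2$. In the Gaussian case $V=n\widehat\sigma^2$. Whatever $F$ is,
\[
Y^T(I-\Phi\Phi^T)Y\le V\le|Y|^2.
\]
Both bounds are quadratic forms in $Y$ with matrices between $0$ and $I$, so their variances are $O(n)$. The upper bound has mean at most $n(R^2+\sigma_0^2)$. Under the trace condition the lower bound has mean at least $3n\sigma_0^2/4$. By Chebyshev's inequality, with probability $1-O(1/n)$ we have $V\le Cn$, and under the trace condition also $V\ge n\sigma_0^2/2$. Finally, $\chi^2_{n+\beta_1}\in[n/4,4n]$ except with probability $Ce^{-cn}$.
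\end{proof}

Call a random vector $\zeta$ \emph{standard sub-Gaussian} if $\E e^{v^T\zeta}\le e^{|v|^2/2}$ for all $v$. Standard normal vectors qualify. By \eqref{eq:bessel}, so does $\Phi^T\varepsilon/(\sigma_0\sqrt\kappa)$.

\begin{lemma}\label{lem:max}
Let $Q\in\cQ_j$ with $m_Q\ge1$, and let $\zeta$ be standard sub-Gaussian. For $u\ge1$,
\[
P\Big(\Big\|\sum_{e\text{ in }\cV_Q}\zeta_eD^\br\varphi_e\Big\|_\infty>Cu\,\delta_j^{-\rho}m_Q^{-1/2}\Big)\le Ce^{-u^2}.
\]
\end{lemma}

\begin{proof}
Choosing signs in Theorem \ref{th:frame}(ii) gives
\[
\sum_e|D^\br\psi_e(x)|\lesssim\delta_j^{-\rho},\qquad
\sum_e|D^\br\psi_e(x)-D^\br\psi_e(y)|\lesssim\delta_j^{-\rho}\{\Delta(x,y)/\delta_j\}^\eta.
\]
Also $\nu_e\ge m_Q$, and the Euclidean norm is at most the $\ell_1$-norm. Multiply the process by $\delta_j^\rho m_Q^{1/2}$ and map $I_Q$ affinely onto the unit cube. Its values then have bounded sub-Gaussian norms. The sub-Gaussian norms of its increments are at most a constant times a fixed positive power of the Euclidean distance. The entropy integral is therefore bounded. Dudley's inequality \cite[Theorem 8.1.6]{Ver} bounds the oscillation, outside an event of probability $2e^{-u^2}$, by a constant times the sum of the entropy integral and $u$ times the diameter. This proves the claim.
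\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For a standard normal $\xi$ and $x\ge0$, the Cauchy--Schwarz inequality applied to $1/2=\E[e^{x\xi-x^2/2}\one\{\xi>x\}]$ gives
\begin{equation}\label{eq:tail}
P(\xi>x)\ge e^{-x^2}/4.
\end{equation}
Let $\epsilon=\epsilon_n(\ba,\tau)/2$, and let $f_s=c\epsilon\sum_Us_Ub_U$ with $U\in\cU_\ba(\epsilon)$, $s_U=\pm1$ and a small $c\le\sigma_0$. By \eqref{eq:bump} these functions lie in $\cH^\ba(R)$, and their derivatives are separated by a multiple of $\epsilon^{1-\rho}$. An estimator whose error is less than half the separation identifies $s$. If $s$ is uniformly distributed, the cells give independent testing problems. The probability of identifying $s$ is then at most
\[
\prod_U\big\{1-P(\xi>\epsilon\sqrt{n_U})\big\}\le\exp\Big(-\frac14\sum_Ue^{-n_U\epsilon^2}\Big)\le e^{-\tau/4}\le1-\tau/5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
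We use the notation from the definition of $\Pi_\tau$. Sum Theorem \ref{th:frame}(iii) over $Q\in\cQ_j$ and use the bounded overlap of the $I_Q$ to obtain
\begin{equation}\label{eq:bias}
\|D^\br(g-Sg)\|_\infty\lesssim\epsilon^{1-\rho},\qquad g\in\cH^\ba(R).
\end{equation}
If $\epsilon>c_0$ and $S=0$, the same bound holds by Lemma \ref{lem:approx}. Together with \eqref{eq:bump} it gives
\begin{equation}\label{eq:bumpsynth}
\Big\|D^\br\sum_{U\in\cB}z_U(b_U-Sb_U)\Big\|_\infty\lesssim\epsilon^{-\rho}\max_U|z_U|.
\end{equation}

Write $G(\zeta)=\sum_e\zeta_e\varphi_e$, the sum running over all functions of the prior. By \eqref{eq:gpost}, a posterior draw given $\sigma$ is
\begin{equation}\label{eq:draw}
f=aG(\Phi^Tf_0)+aG(\Phi^T\varepsilon)+\sigma\sqrt a\,G(\xi),
\end{equation}
with $\xi$ standard normal and independent of $(Y,\sigma)$. Since $S$ is symmetric on the design,
\[
G(\Phi^Tf_0)=Sf_0+\sum_{U\in\cB}z_U(b_U-Sb_U),\qquad z_U=\ip{f_0-Sf_0}{b_U}_n/\nu_U.
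\]
Here $|z_U|\lesssim\epsilon$, by \eqref{eq:bias} with $\br=0$ and $\nu_U\ge n_U$. Moreover $(1-a)\|D^\br f_0\|_\infty\lesssim1/n\le\epsilon$. Hence
\begin{equation}\label{eq:totalbias}
\|D^\br\{aG(\Phi^Tf_0)-f_0\}\|_\infty\lesssim\epsilon^{1-\rho}.
\end{equation}

Now let $\zeta$ be standard sub-Gaussian. Apply Lemma \ref{lem:max} to each $Q\in\cQ_j$ with $u=M\epsilon\sqrt{m_Q}\geq1$. By \eqref{eq:level}, the exceptional probabilities add up to at most a multiple of
\[
\sum_{Q\in\cQ_j}e^{-M^2m_Q\epsilon^2}\lesssim\sum_{U\in\cU_\ba(c_0\delta_j)}e^{-M^2n_U\epsilon^2}\le\tau^{M^2}.
\]
By \eqref{eq:B} and $2\tau\le\sqrt\tau$,
\[
P\Big(\max_{U\in\cB}|\zeta_U|/\sqrt{\nu_U}>M\epsilon\Big)\le2\sum_{U\in\cB}e^{-M^2\nu_U\epsilon^2/2}\le2(2\tau)^{2M^2}\le2\tau^{M^2}.
\]
Bounded overlap and \eqref{eq:bumpsynth} now give
\begin{equation}\label{eq:noise}
P\big(\|D^\br G(\zeta)\|_\infty>CM\epsilon^{1-\rho}\big)\le C\tau^{M^2}.
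\end{equation}
Apply \eqref{eq:totalbias} and \eqref{eq:noise} to the three terms of \eqref{eq:draw}, and bound $\sigma$ from above by Lemma \ref{lem:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
If some $Q\in\cQ_0$ is not full, then $\epsilon_n(x)\ge c_0$ for all $x$, and the claim follows from $\|D^\br f_0\|_\infty\lesssim1$. Otherwise let $Q\in\cL\cap\cQ_j$ and $x\in I_Q$. Since a child of $Q$ is not full, some cell $U\subset I_Q$ of $\cU_\ba(c_0\delta_{j+1})$ has $n_U(c_0\delta_{j+1})^2<\log n$. Also $\Delta(x,U)\le Kc_0\delta_{j+1}$. Hence $\delta_j\lesssim\epsilon_n(x)$. Summing a geometric series,
\begin{equation}\label{eq:geo}
\sum_j\sum_{Q\in\cL\cap\cQ_j}\delta_j^{1-\rho}\one\{x\in I_Q\}\lesssim\epsilon_n(x)^{1-\rho}.
\end{equation}

Representation \eqref{eq:draw} holds for this prior too, and
$G(\Phi^Tf_0)-f_0=\sum_{Q\in\cL}a_Q(S_Qf_0-w_Qf_0)$.
Theorem \ref{th:frame}(iii) and \eqref{eq:geo} give the required bound for this difference. The factor $a$ adds $O(1/n)$.

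A full index has level $O(\log n)$ and its box contains a design point, so $\cL$ has $O(n\log n)$ elements. Apply Lemma \ref{lem:max} to each of them with $u=\sqrt{3\log n}$. With probability $1-O(1/n)$, every $Q\in\cL\cap\cQ_j$ contributes to $D^\br G(\zeta)$ a function that vanishes outside $I_Q$ and is bounded by $C\delta_j^{-\rho}(\log n/m_Q)^{1/2}\lesssim\delta_j^{1-\rho}$. Now use \eqref{eq:geo} and Lemma \ref{lem:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adapt}]
We may assume that $n$ is large. Put $\epsilon=\epsilon_n(t\ba,1/n)$. Since $\cU_{t\ba}(\epsilon)=\cU_\ba(\epsilon^{1/t})$,
\begin{equation}\label{eq:counts}
\um_j\ge\epsilon^{-2}\log n\qquad\text{whenever }c_0\delta_j\ge\epsilon^{1/t}.
\end{equation}
If $J$ does not exist, then $\epsilon^{1/t}>c_0$ and the claim follows from $\|D^\br f_0\|_\infty\lesssim1$. So assume that it exists.

Let $E_0$ index the pieces of the $\cV_Q$ with $Q\in\cQ_0$. For $1\le j\le J$ let $E_j$ index those of the $\cW_Q$ with $Q\in\cQ_{j-1}$. The masses in $E_j$ are $\gtrsim\um_j\ge1$ and add up to $O(n)$. Since $J\lesssim\log n$, the number of functions is $N\lesssim n\log n$. Put $S=\sum_{Q\in\cQ_J}S_Q$. Computing its trace from the systems $\cV_Q$ gives $\operatorname{tr}(\Phi\Phi^T)\lesssim n/\um_J\le n/\log n$. By Lemma \ref{lem:sigma} we may therefore restrict attention to $\sigma_0^2/8\le\sigma^2\le C$.

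The posterior now acts as a thresholding rule, as it does in the sequence model of \cite{HRS}. Let $\theta_e^0=\ip{f_0}{\varphi_e}_n$. Since $\|\varphi_e\|_n\le1$, we have $|\theta^0_e|\le R\sqrt n$, and
\[
\max_e|Z_e-\theta_e^0|\le\sigma_0\sqrt{6\kappa\log n}
\]
with probability at least $1-2Nn^{-3}$. Work on this event. If $|\theta_e^0|\le\sigma_0\sqrt{\log n}$, then $Z_e^2\le12\kappa\sigma_0^2\log n$, and the odds \eqref{eq:odds} are at most $n^{48\kappa-\lambda}\le n^{-3}$. If $|\theta_e^0|\ge C\sqrt{\log n}$ with $C$ large, the odds are at least $n^3$. A nonzero $\theta_e$ is within $O(\sqrt{\log n})$ of $\theta_e^0$, except with posterior probability $2n^{-3}$. A union bound shows that, with posterior probability $1-O(1/n)$,
\[
|\theta_e-\theta_e^0|\lesssim\min(|\theta_e^0|,\sqrt{\log n})\qquad\text{for all }e.
\]

By Theorem \ref{th:frame}(iv), $f-Sf_0=\sum_ez_e\psi_e$ with $z_e=(\theta_e-\theta_e^0)/\sqrt{\nu_e}$. By (iii), for $e\in E_j$,
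\[
|z_e|\lesssim\min\{\delta_j^t,(\log n/\um_j)^{1/2}\}.
\]
For $j=0$ this uses only the second term, which is at most $1=\delta_0^t$. Properties (ii) and (iii) then give
\begin{equation}\label{eq:oracle}
\|D^\br f-D^\br f_0\|_\infty\lesssim\sum_{j=0}^J\delta_j^{-\rho}\min\{\delta_j^t,(\log n/\um_j)^{1/2}\}+\delta_J^{t-\rho}.
\end{equation}
The right side is $O(1)$, which suffices if $\epsilon^{1/t}>c_0$. Otherwise let $j_0$ be the largest level with $c_0\delta_{j_0}\ge\epsilon^{1/t}$. Then $\delta_{j_0}\asymp\epsilon^{1/t}$, and $j_0\le J$ by \eqref{eq:counts}. Counting small cells inside large ones shows that
$\um_j\gtrsim(\delta_j/\delta_{j_0})^{d/\alpha^*}\um_{j_0}$ for $j\le j_0$. In \eqref{eq:oracle} use the second term of the minimum for $j\le j_0$ and the first for $j>j_0$. Both sums are geometric, and the total is at most a multiple of $\epsilon\delta_{j_0}^{-\rho}+\delta_{j_0}^{t-\rho}\asymp\epsilon^{1-\rho/t}$.
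\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noadapt}]
Let $k$ be a large power of $2$. Each of $\cU_\ba(k^{-2})$ and $\cU_{\ba'}(k^{-2})$ has $k^3$ cells. Every cell has a side of length $1/k$, so it contains a point with $k(x_1-x_2)\in\mathbb Z$. Choose one such point in every cell of both partitions and repeat it $k^5$ times. Then $n=2k^8$. At $\epsilon=k^{-2}$ both sums in Definition \ref{def:rate} are at most $k^3e^{-k}\le1/n$.

For small $c$, the functions $ck^{-1}\sin(2\pi kx_1)$ and $ck^{-1}\sin(2\pi kx_2)$ belong to $\cH^\ba(R)$ and $\cH^{\ba'}(R)$ respectively. They agree on the design, so they give the same distribution of the data. Their distance is $2c/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $m\to\infty$ and $h=m^{-3}$. Take the points $i/m$, $1\le i\le m$, together with $m^{14}$ copies of each of $1/2-h$, $1/2$ and $1/2+h$. The first group alone ensures $\epsilon_n(1,1/4)\lesssim(\log m/m)^{1/3}$. Let $q'\geq3$ be the order of the splines.

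If $J>q'(m+3)$, some B-spline vanishes at all design points. The posterior variance of its coefficient is at least the reciprocal of the corresponding diagonal entry of the precision matrix, hence at least $c_1\sigma_0^2$. B-spline coefficients are bounded by a constant times the supremum norm \cite{dB}. So two independent posterior draws stay a fixed distance apart with probability bounded away from zero.

If $J\le q'(m+3)$, let $s$ be the $P_0$-expectation of the posterior mean. It minimizes $\|f_0-s\|_n^2+(\theta-\mu)^T\Omega^{-1}(\theta-\mu)$ over splines $s$ with coefficients $\theta$. The quadratic $(x-1/2)^2/h$ equals $f_0$ at the three repeated points, and gives this criterion the value $O(m/h^2)=O(m^7)$. Thus $|s-f_0|=O(m^{-7/2})=o(h)$ at those points. The second difference of $s$ there is eventually at least $h$, so $\|s''\|_\infty\ge1/h$. Markov's inequality on the knot intervals gives $\|s\|_\infty\gtrsim J^{-2}/h\gtrsim m$. Averaged over the data, a posterior draw is symmetric about $s$. Its norm is therefore at least $\|s\|_\infty$ with probability at least $1/2$.
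\end{proof}

\begin{proof}[Proof of Theorem \ref{th:band}]
Keep the notation of the proof of Theorem \ref{th:main}. By Theorem \ref{th:frame}(ii), \eqref{eq:level} and $\|\varphi_U\|_n^2\le n_U/\nu_U\le n_U\epsilon^2$, we have $\operatorname{tr}(\Phi\Phi^T)\lesssim n\epsilon^2$. If $\epsilon_0$ is small, both parts of Lemma \ref{lem:sigma} apply, and $n\ge\epsilon_0^{-2}$ is large. Work on the event of that lemma. Since $f-\widehat f=\sigma\sqrt a\,G(\xi)$, inequality \eqref{eq:noise} with a large constant $M$ gives $R_{n,\br}\lesssim\epsilon^{1-\rho}$.

For the reverse bound, compare $G(\xi)$ with $G'=\sum_{U\in\cB}\xi_Ub_U/\sqrt{\nu_U}$. Let $\ell$ be a linear functional and put $v=\sum'_e\ell(\varphi_e)\varphi_e$, where $\sum'$ runs over the functions from the systems $\cV_Q$. Then $\ell(Sb_U)=\ip{b_U}v_n$. From $B\le I$ and $S\le I$ we get
\[
\sum_{U\in\cB}\ell(Sb_U)^2/\nu_U\le\|v\|_n^2\le{\sum_e}'\ell(\varphi_e)^2.
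\]
Writing $b_U=(b_U-Sb_U)+Sb_U$, we obtain $\operatorname{Var}\ell(G')\le2\operatorname{Var}\ell(G(\xi))$. So $G(\xi)$ is distributed as $G'/\sqrt2$ plus an independent centered Gaussian element. By Anderson's inequality \cite{And}, $\|D^\br G(\xi)\|_\infty$ is stochastically at least $\|D^\br G'\|_\infty/\sqrt2$.

By \eqref{eq:bump}, $\|D^\br G'\|_\infty\gtrsim\epsilon^{-\rho}\max_U|\xi_U|/\sqrt{\nu_U}$. By \eqref{eq:tail} and \eqref{eq:B}, this maximum exceeds $\epsilon/2$ with probability at least $1-e^{-\tau/2}\ge0.46\tau$. Independently of $\xi$, we have $\sigma^2\ge\sigma_0^2/8$ with posterior probability at least $0.9$. The product of these probabilities exceeds $\tau/3$, so $R_{n,\br}\gtrsim\epsilon^{1-\rho}$.

Finally, $\widehat f$ is the sum of the first two terms in \eqref{eq:draw}. The coverage statement follows from \eqref{eq:totalbias}, \eqref{eq:noise} and the lower bound on $R_{n,\br}$.
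\end{proof}

\section{Appendix}

We prove Theorem \ref{th:frame}. For a continuous $f$, let $P_Q\in\cP$ be a best uniform approximation of $f$ on $I_Q$. Note that $|P_Q|_Q\le2|f|_Q$.

\begin{lemma}\label{lem:approx}
Let $f\in\cH^{t\ba}(R)$ with $1\le t\le\bar t$, and let $\br$ be admissible. Then $D^\br f$ exists, $\|D^\br f\|_\infty\lesssim1$, and $|D^\br(f-P_Q)|_Q\lesssim\delta_j^{t-\rho}$ for $Q\in\cQ_j$.
\end{lemma}

\begin{proof}
Let $\mathcal I_k$ be Lagrange interpolation in the $k$th variable at $q$ equally spaced points of the $k$th side of $I_Q$. These operators are uniformly bounded, and Taylor's formula gives $|f-\mathcal I_kf|_Q\lesssim\delta_j^t$. The identity
$I-\mathcal I_1\cdots\mathcal I_d=\sum_k\mathcal I_1\cdots\mathcal I_{k-1}(I-\mathcal I_k)$
proves the case $\br=0$.

Consequently $f_l=\sum_{Q\in\cQ_l}w_QP_Q$ converges uniformly to $f$. By \eqref{eq:refine},
\[
f_{l+1}-f_l=\sum_{Q\in\cQ_l}\sum_{Q'\in\cQ_{l+1}}c_{QQ'}w_{Q'}(P_{Q'}-P_Q),
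\]
so \eqref{eq:scale} gives $\|D^\br(f_{l+1}-f_l)\|_\infty\lesssim\delta_l^{t-\rho}$. Summing over $l\geq j$ shows that $D^\br f$ exists and that $\|D^\br(f-f_j)\|_\infty\lesssim\delta_j^{t-\rho}$. The case $j=0$ gives $\|D^\br f\|_\infty\lesssim1$.

On $I_Q$ we have $f_j-P_Q=\sum_{Q'}w_{Q'}(P_{Q'}-P_Q)$, summed over the $Q'\in\cQ_j$ whose boxes share a cell of $\cU_\ba(\delta_j)$ with $I_Q$. The polynomial $P_{Q'}-P_Q$ is $O(\delta_j^t)$ on that cell, hence on $I_{Q'}$. Apply \eqref{eq:scale} once more.
\end{proof}

\emph{From here until the last paragraph of the proof of Theorem \ref{th:frame}, constants depend only on $d,\ba,q$, and not on $\Lambda=2^L$.} We write $x\preceq y$ if $x\le CL^Cy$ for such a constant $C$.

\begin{lemma}\label{lem:norming}
There are $c_0,c>0$ such that for all $Q\in\cQ_j$ and $P\in\cP$ there is a cell $U\in\cU_\ba(c_0\delta_j)$, $U\subset I_Q$, on which $w_QP$ has constant sign and $|w_QP|\ge c|P|_Q$. In particular $m_Q\lesssim\bar n_Q$.
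\end{lemma}

\begin{proof}
Rescale the grid of level $j$ to have unit sides. Up to translation only finitely many pairs $(w_Q,I_Q)$ occur. By equivalence of norms on $\cP$, the function $w_QP$ has maximum modulus $\gtrsim|P|_Q$ and Lipschitz constant $\lesssim|P|_Q$. The cells of $\cU_\ba(c_0\delta_j)$ now have sides at most $2c_0^{1/\alpha_k}$. Choose $c_0$ small, and take a cell in $I_Q$ whose closure contains a point of maximum modulus. The last claim follows on taking $P=1$.
\end{proof}

We fix this $c_0$, taking it so small that each $I_Q$ contains at least two cells of $\cU_\ba(c_0\delta_j)$.

Given a system $(\psi_e,\nu_e)_{e\in E}$, regard $\nu$ as a measure on $E$. Norms $\|\cdot\|_s$ of functions on $E$ and the inner product $\ip\cdot\cdot_\nu$ refer to this measure. Define the \emph{analysis} and \emph{synthesis} maps by
\[
(Au)(e)=\ip u{\psi_e}_n/\nu_e,\qquad Tz=\sum_ez_e\psi_e.
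\]
Then $S=TA$ and $\ip{Au}z_\nu=\ip u{Tz}_n$. The operator of a union of systems is the sum of their operators. The following three operations leave $S$ unchanged.

\emph{Rescaling} by $s>0$ replaces each $(\psi_e,\nu_e)$ by $(s\psi_e,s^2\nu_e)$. It turns $A$ into $A/s$ and $T$ into $sT$.

\emph{Splitting} replaces one piece by $k$ copies of $(\psi_e/k,\nu_e/k)$. It preserves all bounds on $A$ and $T$ that are stated in terms of $\|\cdot\|_\infty$.

\emph{Extraction} of nonzero orthogonal functions $g_l\in L_2(\nu)$ replaces the system by two systems. Let $\Gamma$ be the orthogonal projection onto the span of the $g_l$. The \emph{extracted} system has pieces $(Tg_l,\|g_l\|_2^2)$. Its analysis map is $u\mapsto(\ip{Au}{g_l}_\nu/\|g_l\|_2^2)_l$ and its synthesis map is $z\mapsto T\sum_lz_lg_l$. The \emph{residual} system has pieces $(T(I-\Gamma)\one_{\{e\}},\nu_e)$, $e\in E$, with analysis map $(I-\Gamma)A$ and synthesis map $T(I-\Gamma)$. The two operators are $T\Gamma A$ and $T(I-\Gamma)A$.

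Say that a system with maps $A',T'$ is \emph{dominated with constant $C$} by one with maps $A,T$ if $\|A'u\|_\infty\le C\|Au\|_\infty$ for all $u$, and each $T'z'$ equals some $Tz$ with $\|z\|_\infty\le C\|z'\|_\infty$.

\begin{lemma}\label{lem:extract}
Suppose that a system satisfies $\|AP\|_\infty\le b|P|_Q$ for all $P\in\cP$. Repeated extraction replaces it by an extracted system and a residual system, both dominated by it with a constant $C$. The residual system keeps the original masses. The extracted masses add up to at most $C\nu(E)$, and each is at least $\min_e\nu_e$. If $A_0$ denotes the residual analysis map, we can arrange either one of the following.
\begin{enumerate}
\item[(a)] At most $pL$ pieces are extracted, and $\|A_0P\|_\infty\lesssim b|P|_Q/\Lambda$ for all $P\in\cP$.
\item[(b)] For a prescribed $m>0$, every extracted mass is at least $m$, and $\|A_0P\|_1\lesssim bm|P|_Q$ for all $P\in\cP$.
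\end{enumerate}
\end{lemma}

\begin{proof}
Consider first one function $v$ on $E$ with $\|v\|_\infty\le b'$. For $l\ge0$ put
\[
F_l=\{2^{-l-1}b'<|v|\le2^{-l}b'\},\qquad g_l=2^{l+1}v\one_{F_l}/b'.
\]
The $g_l$ have disjoint supports, and $1<|g_l|\le2$ on $F_l$. Hence
\[
\nu(F_l)\le\|g_l\|_2^2\le4\nu(F_l),\qquad|\ip x{g_l}_\nu|\le\|x\|_\infty\|g_l\|_2^2.
\]
Extract some of the nonzero $g_l$. The projection $\Gamma$ has norm at most $2$ on $L_\infty(\nu)$, and by symmetry also on $L_1(\nu)$. Both new systems are thus dominated with constant $3$. Moreover $(I-\Gamma)v$ vanishes on the chosen sets $F_l$ and equals $v$ elsewhere.

For (a) choose the $l<L$, which gives $\|(I-\Gamma)v\|_\infty\le b'/\Lambda$. For (b) choose the $l$ with $\nu(F_l)\ge m$, which gives $\|(I-\Gamma)v\|_1\le\sum_l2^{-l}b'm=2b'm$.

Let $P_1,\dots,P_p$ be the tensor monomials in coordinates that map $I_Q$ onto $[0,1]^d$. Perform the above step $p$ times. At the $i$th step let $v$ be the image of $P_i$ under the current residual analysis map, and let $b'=3^pb$. Each later step multiplies the bound obtained for $P_i$ by at most $3$. The coefficients of $P$ in this basis are $O(|P|_Q)$. Taking the union of the $p$ extracted systems completes the proof.
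\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frame}]
We construct a system $\cV_Q$ for every $Q$, including those with $m_Q=0$, working from fine levels to coarse ones. Passing to the next level gains a power of $\Lambda$ by \eqref{eq:scale}, while the operations performed there lose only a power of $L=\log_2\Lambda$. For this reason the constants do not accumulate, however many levels the design requires.

For continuous $f$ put
\[
[f]_j=\sup_{l\ge j}\Lambda^{l-j+1}\max_{Q\in\cQ_l}|f-P_Q|_Q.
\]
Adding an element of $\cP$ to $f$ does not change $[f]_j$. Both $[f]_{j+1}$ and $|f-P_Q|_Q$, $Q\in\cQ_j$, are at most $[f]_j/\Lambda$. The induction hypothesis for $Q\in\cQ_j$ is that the functions of $\cV_Q$ vanish outside $I_Q$ and that its maps $A_Q,T_Q,S_Q$ satisfy the following.
\begin{enumerate}
\item[(H1)] $\|A_Qf\|_\infty\le|f|_Q+[f]_j$.
\item[(H2)] $\|T_Qz\|_{(j)}\le\Lambda^\eta\|z\|_\infty$.
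\item[(H3)] For $P\in\cP$, $S_QP=w_QP$ at the design points, and everywhere if $m_Q\ge1$.
\item[(H4)] $\ip u{S_Qu}_n\le\ip u{w_Qu}_n$ for $u\in\R^n$.
\item[(H5)] Every mass is at least $m_Q$, and the total mass is at most $\Lambda\bar n_Q$.
\end{enumerate}

Start at a level $j_*$ so fine that each $I_Q$ contains at most one distinct design point. Then $m_Q=0$ at this and all finer levels. Let $\cV_Q$ consist of the single piece $(w_Q,\bar n_Q)$, or be empty if $\bar n_Q=0$. In the first case $A_Qf$ is the value of $f$ at the design point in $I_Q$. So (H1), (H3) and (H5) hold. Property (H4) is the Cauchy--Schwarz inequality, and (H2) follows from \eqref{eq:scale} if $\Lambda$ is large.

Now let $j<j_*$ and $Q\in\cQ_j$, and assume the hypothesis at level $j+1$.

\medskip\noindent\emph{Step 1: merging the children.}
Form the system of all $(c_{QQ'}\psi_e,c_{QQ'}\nu_e)$, where $Q'$ is a child of $Q$ and $(\psi_e,\nu_e)$ is a piece of $\cV_{Q'}$. Its operator is $S=\sum_{Q'}c_{QQ'}S_{Q'}$. By \eqref{eq:refine}, its total mass is at most $\Lambda\bar n_Q$, and
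\begin{equation}\label{eq:inv}
\ip u{Su}_n\le\ip u{w_Qu}_n,\qquad SP=w_QP\ \text{ at the design points}\quad(P\in\cP).
\end{equation}
If $\um_{j+1}\ge1$, the last identity holds everywhere. The analysis map lists the values of the $A_{Q'}$. Bounded overlap and \eqref{eq:scale} therefore give
\begin{equation}\label{eq:merged}
\|AP\|_\infty\le|P|_Q,\qquad\|A(f-P_Q)\|_\infty\le2[f]_j/\Lambda,\qquad\|Tz\|_{(j)}\lesssim\Lambda\|z\|_\infty.
\end{equation}

\medskip\noindent\emph{Step 2: removing the factor $\Lambda$.}
Apply Lemma \ref{lem:extract}(a). Denote the residual maps by $A_0,T_0$ and the extracted maps by $A_1,T_1$. The extracted index set $E_1$ has $k\le pL$ elements. Writing $f=P_Q+(f-P_Q)$, we obtain from \eqref{eq:merged}
\[
\|A_0f\|_\infty\lesssim(|f|_Q+[f]_j)/\Lambda,\qquad\|T_0z\|_{(j)}\lesssim\Lambda\|z\|_\infty.
\]
We rescale the residual system by $1/\Lambda$. This removes $\Lambda$ from both bounds and leaves total mass at most $\bar n_Q/\Lambda$.

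The extracted system, if it is not empty, is replaced as follows. Give $\R^{E_1}\times\cP$ the Euclidean norm, using on $\cP$ the coefficients in the basis $P_1,\dots,P_p$. Define linear maps
\[
H(x,P)=x/\Lambda+A_1P\in L_2(E_1,\nu),\qquad
\widetilde T(x,P)=T_1x/\Lambda+w_QP-T_0A_0P.
\]
Since $S=T_0A_0+T_1A_1$, \eqref{eq:inv} shows that $\widetilde T\xi=T_1H\xi$ at the design points. If $\um_{j+1}\ge1$ this holds everywhere. The advantage of $\widetilde T$ is that each of its three terms is bounded independently of $\Lambda$, so that
\begin{equation}\label{eq:real}
\|\widetilde T\xi\|_{(j)}\lesssim|\xi|.
\end{equation}
The map $H$ is onto. By the singular value decomposition there is an orthonormal basis $\xi_1,\dots,\xi_k$ of $(\ker H)^\perp$ such that the $H\xi_l$ form an orthogonal basis of $L_2(E_1,\nu)$. Replace the extracted system by the pieces
\[
(\widetilde T\xi_l,\ \|H\xi_l\|_2^2),\qquad l=1,\dots,k.
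\]
At the design points this is the extraction of a complete basis, whose residual is zero. So $Su$ is unchanged at the design points, and it is unchanged everywhere if $\um_{j+1}\ge1$.

We estimate the new pieces. By \eqref{eq:real}, their synthesis bound is $O(\sqrt k)$. We have $A_1f=H\zeta$ with $\zeta=(\Lambda A_1(f-P_Q),P_Q)$, and $|\zeta|\lesssim\sqrt k\,(|f|_Q+[f]_j)$ by \eqref{eq:merged}. The new analysis coefficients of $f$ are
\[
\ip{H\zeta}{H\xi_l}_\nu/\|H\xi_l\|_2^2=\zeta^T\xi_l,
\]
so they are bounded by $|\zeta|$. Next, $\|A_1P\|_2^2\le\ip P{SP}_n\le\bar n_Q|P|_Q^2$ and $\nu(E_1)\lesssim\Lambda\bar n_Q$. Hence each new mass is $O(\bar n_Q)$. Finally, the adjoint of $H$ satisfies $|H^*y|^2\ge\Lambda^{-2}\sum_{e\in E_1}\nu_e^2y_e^2$. Hence each new mass is at least $\Lambda^{-2}\min_{E_1}\nu_e$.

The union of the new pieces and the rescaled residual system satisfies \eqref{eq:inv}. Denoting its index set and maps again by $E,A,T$, we have
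\begin{equation}\label{eq:polylog}
\|Af\|_\infty\preceq|f|_Q+[f]_j,\qquad\|Tz\|_{(j)}\preceq\|z\|_\infty,\qquad\nu(E)\preceq\bar n_Q.
\end{equation}
Every mass in it is at least $c(\Lambda)\um_{j+1}$, where $c(\Lambda)>0$ does not depend on $j$, $Q$ or the design. If $m_Q=0$, go to Step 5.

\medskip\noindent\emph{Step 3: moving the polynomials onto heavy pieces.}
Let $m=m_Q\ge1$. Split every piece of mass greater than $2m$ into pieces with masses in $[m,2m]$. We claim that there is a set $E_*\subset E$ with
\begin{equation}\label{eq:light}
\nu(E_*)\preceq m,\qquad m|P|_Q^2\preceq\sum_{e\in E_*}\nu_e(AP)(e)^2\quad(P\in\cP).
\end{equation}

To see this let $|P|_Q=1$, and take the cell $U$ from Lemma \ref{lem:norming}. Put $u=\pm\one_U/n_U$, with the sign of $w_QP$ on $U$, and $v=Au$. By \eqref{eq:inv} and \eqref{eq:polylog},
\[
\ip v{AP}_\nu=\ip u{w_QP}_n\ge c,\qquad
\|v\|_1=\sup_{\|z\|_\infty\le1}\ip u{Tz}_n\preceq1,\qquad
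\|v\|_2^2\le\|u\|_n^2\le1/m.
\]
Choose $b>0$, independent of $P$, such that $1/b\preceq1$ and $b\|v\|_1\le c/2$. The set $F_P=\{|AP|\ge b\}$ then satisfies
\[
c/2\le\|v\|_2\|AP\|_\infty\nu(F_P)^{1/2},
\]
so $m\preceq\nu(F_P)$. All masses are at most $2m$, so $F_P$ has a subset $F_P'$ with $m\preceq\nu(F_P')\le3m$. Since $\cP$ has fixed dimension, its unit sphere contains a net of cardinality $\preceq1$ such that every $P$ on the sphere has a net point $P'$ with $\|A(P-P')\|_\infty\le b/2$. Let $E_*$ be the union of the sets $F'_{P'}$ over the net. Since $|AP|\ge b/2$ on $F'_{P'}$, the claim \eqref{eq:light} follows.

Apply Lemma \ref{lem:extract}(b) to the subsystem indexed by $E\setminus E_*$. Set aside the extracted pieces, which have masses at least $m$. Join the residual system to the untouched pieces indexed by $E_*$, and let $\widetilde A$ be the analysis map of this union. By the lemma and \eqref{eq:light},
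\[
\|\widetilde AP\|_\infty\preceq|P|_Q,\qquad\|\widetilde AP\|_1\preceq m|P|_Q,\qquad m|P|_Q^2\preceq\|\widetilde AP\|_2^2.
\]
Choose an orthogonal basis $g_1,\dots,g_p$ of $\widetilde A\cP$ with $\|g_l\|_2^2=m$. The last display gives $\|g_l\|_\infty\preceq1$ and $\|g_l\|_1\preceq m$. Extracting $g_1,\dots,g_p$ from the union therefore produces two systems that are dominated by it with a constant $\preceq1$.

Define $\cW_Q$ to be the residual system. Its analysis map vanishes on $\cP$. We continue with the system formed by the $p$ pieces just extracted and the pieces set aside. All its masses are at least $m$, and its operator is $S-S_Q^W$. Since $S_Q^W$ is nonnegative definite and vanishes on $\cP$, this operator still satisfies \eqref{eq:inv}. Both systems satisfy \eqref{eq:polylog}, where we use $m\lesssim\bar n_Q$ for the total mass.

\medskip\noindent\emph{Step 4: reproducing polynomials away from the design.}
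Let $A,T,S$ now refer to the system just obtained. Since $m_Q\ge1$, Lemma \ref{lem:norming} and \eqref{eq:inv} give
\[
|P|_Q\lesssim\max_i|(w_QP)(X_i)|=\max_i|(TAP)(X_i)|\preceq\|AP\|_\infty.
\]
Apply the Hahn--Banach theorem to each of the $p$ coefficients of $P$. This gives a linear map $\ell:L_\infty(\nu)\to\cP$ with $\ell(AP)=P$ and $|\ell(z)|_Q\preceq\|z\|_\infty$. Keep the masses, and change the functions so that the synthesis map becomes
\[
z\mapsto Tz+w_Q\,\ell(z)-S\ell(z).
\]
The added term vanishes at the design points, so $A$ and \eqref{eq:inv} are unaffected. The bounds \eqref{eq:polylog} persist. The new operator maps $P$ to $w_QP$ everywhere. If $\um_{j+1}\ge1$, the added term is identically zero and this step changes nothing.

\medskip\noindent\emph{Step 5: closing the induction.}
Rescale the current system by a factor $s$ with $1\le s\preceq1$, chosen so that (H1) holds, and call the result $\cV_Q$. Masses do not decrease. Properties (H3) and (H4) and the first part of (H5) have been proved. The synthesis bound is at most $CL^C$ and the total mass is at most $CL^C\bar n_Q$, where $C$ does not depend on $L$, $j$, $Q$ or the design. Fix $L$ so large that $CL^C\le2^{\eta L}$ and that (H2) holds at the starting level. Then (H2) and (H5) hold, and the induction is complete.

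\medskip
From now on constants may again depend on $\Lambda$ and $R$. Every function constructed lies in the span of the $w_QP$ with $Q\in\cQ_{j_*}$ and $P\in\cP$. It is therefore a tensor-product spline of order $2q-1$ and class $C^{q-2}$. Assertions (i) and (ii) follow from (H2), (H4), (H5) and from \eqref{eq:polylog} for $\cW_Q$. For $f\in\cH^{t\ba}(R)$, Lemma \ref{lem:approx} and $t\geq1$ give $|f-P_Q|_Q+[f]_j\lesssim\delta_j^t$. By (H3),
\[
S_Qf-w_Qf=T_QA_Q(f-P_Q)-w_Q(f-P_Q).
\]
We bound the first term by (H1) and (H2), and the second by Leibniz's rule and Lemma \ref{lem:approx}. This proves the first part of (iii). The second part follows from \eqref{eq:polylog} applied to $f-P_Q$, because the analysis map of $\cW_Q$ vanishes on $\cP$. Finally suppose that $\um_{j+1}\ge1$. Each mass in $\cW_Q$ is either a mass from the end of Step 2 or arose by splitting, in which case it is at least $m_Q\ge\um_{j+1}$. Steps 2 to 5 preserve the total operator everywhere, so $S_Q+S_Q^W=\sum_{Q'}c_{QQ'}S_{Q'}$. Summing over $Q$ and using \eqref{eq:refine} proves (iv).
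\end{proof}

\end{document}
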